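\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\smallcaps}[1]{\textrm{\textsc{#1}}}
\newcommand{\Aut}{\smallcaps{Aut}}
\newcommand{\Out}{\smallcaps{Out}}
\newcommand{\Inn}{\smallcaps{Inn}}
\newcommand{\Wh}{\smallcaps{Wh}}
\newcommand{\OWh}{\smallcaps{OWh}}
\newcommand{\FR}{\smallcaps{FR}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[Whitehead automorphisms and trivial factors]
{The Euler characteristic of the Whitehead automorphism group, without counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Jensen, McCammond and Meier for
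the Euler characteristic of the Whitehead automorphism group of a free
product, including the correction it needs when a factor is non-abelian.
The Euler characteristic is a polynomial of low degree in the Euler
characteristics of the factors, and this polynomial is determined by
what happens when one factor is trivial. The complex of trees that we
use is shown to be contractible by a direct argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a free product $G=G_1\ast\cdots\ast G_n$ of $n\geq 2$
non-trivial groups. Jensen, McCammond and Meier \cite{JMM07} expressed
the Euler characteristics of its Whitehead automorphism groups in terms
of
\[
\chi(G)=\chi(G_1)+\cdots+\chi(G_n)-(n-1).
\]
This article gives a short proof of their theorem in the following form.
The groups involved are defined below.

\begin{mainthm}\label{mainthm}
Suppose that each $G_i$ is of finite homological type, and let
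$I=\prod_i\Inn(G_i)$. There are splittings
$\OWh(G)\cong\Gamma\rtimes I$ and $\Wh(G)\cong\FR(G)\rtimes I$ in which
$\Gamma$ and $\FR(G)$ are of finite homological type, with
\[
\chi(\Gamma)=\chi(G)^{n-2}\qquad\text{and}\qquad
\chi(\FR(G))=\chi(G)^{n-1}.
\]
Each of $\OWh(G)$ and $\Wh(G)$ is of finite homological type if and only
if $I$ is, and in that case
\[
\chi(\OWh(G))=\chi(G)^{n-2}\,\chi(I)\qquad\text{and}\qquad
\chi(\Wh(G))=\chi(G)^{n-1}\,\chi(I).
\]
\end{mainthm}

\begin{defn}[The automorphism groups]\label{def:groups}
The \emph{Whitehead group} $\Wh(G)$ consists of the automorphisms whose
restriction to each $G_i$ is conjugation by some element of $G$. Its
image in $\Out(G)$ is $\OWh(G)$. The \emph{Fouxe-Rabinovitch group}
$\FR(G)$ consists of the elements of $\Wh(G)$ that induce the identity
on $\prod_i G_i$. These are the standard descriptions as kernels,
recalled in \cite[Definition~1.1]{JMM07}, of the groups generated by
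partial conjugations; see \cite{McMi96}.
\end{defn}

The theorem is stated in \cite{JMM07} without the factor $\chi(I)$. For
abelian $G_i$ the two statements agree, but in general the factor cannot
be omitted. Take $G=\Sigma_3\ast\Z_2$. Modulo $\Inn(G)$, every partial
conjugation is an inner automorphism of $\Sigma_3$ extended by the
identity on $\Z_2$. These six automorphisms are distinct in $\Out(G)$,
because only the identity of $G$ normalizes both factors. Hence
$\chi(\OWh(G))=1/6$, whereas $\chi(G)^{n-2}=1$. Theorem~\ref{mainthm}
shows that, for arbitrary factors of finite homological type, the
original formulas hold for the normal subgroups $\Gamma$ and $\FR(G)$.
We do not claim the correction as new. Griffin \cite{Gr13} proved that
$H_*(\FR(G))\cong H_*(G^{n-1})$ and pointed out a discrepancy with
\cite{JMM07} and with the related computation in \cite{BeMe10}.

Both earlier approaches rest on the contractibility theorem of
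McCullough and Miller \cite{McMi96}, followed by an enumeration. In
\cite{JMM07} the M\"obius function of the hypertree poset produces a
weighted sum, which is evaluated through Abel's identities and a chain
of forest, partition and hyperforest identities. In \cite{Gr13} a theory
of diagonal complexes produces a classifying space whose homology is
indexed by planted forests.

We need neither that theorem nor any enumeration. The idea is to allow
trivial factors, and then to make two observations.
\begin{enumerate}
\item The number $\chi(\Gamma)$ is a polynomial of degree at most $n-2$
in the numbers $\chi(G_i)$.
\item Adjoining a trivial factor extends $\Gamma$ by $G$, and so
multiplies $\chi(\Gamma)$ by $\chi(G)$.
\end{enumerate}
By induction, the difference $\chi(\Gamma)-\chi(G)^{n-2}$ is divisible
by all $n$ of the linear forms $\chi(G_i)-1$. Its degree is too small
for this unless it is zero.

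Several ingredients are borrowed. The last step is the device used in
R\'enyi's inductive proof of Cayley's formula \cite{Re70}, and (2) is an
analogue of Birman's exact sequence \cite{Bi69}. The complex we use for
(1) is the spine of the outer space of Guirardel and Levitt
\cite{GuLe07}, with trivial factors treated as marked points. Our proof
that it is contractible is a set-theoretic version of Hatcher's sphere
surgery \cite{Ha95}, performed one sphere at a time as in \cite{HOP14}.
The homomorphisms $\theta_{ij}$ below are analogous to Griffin's
coordinates on cactus products. Apart from basic Bass--Serre theory and
topology, the proof quotes only Theorems~\ref{thm:dunwoody}
and~\ref{thm:brown}.

Section~\ref{sec:tuples} defines $\Gamma$ and gives the exact sequence
behind (2). Section~\ref{sec:trees} constructs the complex and shows
that it is contractible. Observation (1) is proved in
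Section~\ref{sec:euler}, and Section~\ref{sec:main} completes the
argument.

\section{Tuples and Automorphisms}\label{sec:tuples}

From now on \emph{the groups $G_i$ may be trivial}, unless we say
otherwise. For this to be useful we must remember the conjugating
elements as well as the automorphism they define. Write
$[n]=\{1,\ldots,n\}$, and let $p_i\colon G\to G_i$ be the retraction
that kills the other factors.

\begin{defn}[Conjugating tuples]
For $w=(w_1,\ldots,w_n)\in G^n$, let $\phi_w$ be the endomorphism of $G$
given by $g\mapsto w_igw_i^{-1}$ on $G_i$. The tuples for which $\phi_w$
is an automorphism form a group $W$ under the product
$(wu)_i=\phi_w(u_i)w_i$, and $w\mapsto\phi_w$ is a homomorphism. The
constant tuples form a normal subgroup, which we identify with $G$. The
tuples with $w_i\in G_i$ for all $i$ form a subgroup $K=\prod_iG_i$.
\end{defn}

For $i\neq j$ put
\[
\theta_{ij}(w)=p_i(w_j^{-1}w_i).
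\]
Since $p_i(\phi_w(g))=p_i(w_igw_i^{-1})$ for all $g\in G$, each
$\theta_{ij}$ is a homomorphism $W\to G_i$. It kills $G$, and on $K$ it
is the projection to $G_i$.

\begin{defn}[The group $\Gamma$]
Choose a function $s\colon[n]\to[n]$ without fixed points, and set
\[
\Gamma=\{w\in W/G \mid \theta_{i,s(i)}(w)=1\text{ for all }i\}.
\]
Thus $\Gamma$ is the kernel of a retraction onto $K$, and
$W/G=\Gamma\rtimes K$.
\end{defn}

\begin{lem}[Forgetting a trivial factor]\label{lem:forget}
Suppose that $n\geq3$, that $G_j$ is trivial, and that $s$ does not take
the value $j$. Let $\Gamma'$ be the group defined by the other $n-1$
factors and the restriction of $s$. Then there is an exact sequence
\[
1\to G\to\Gamma\to\Gamma'\to1 .
\]
\end{lem}

\begin{proof}
The map $\phi_w$ does not depend on $w_j$. Deleting $w_j$ is therefore a
surjection $W\to W'$ onto the group of tuples for the other factors, and
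$w\mapsto w_j^{-1}$ identifies its kernel with $G$. It is bijective on
constant tuples, so $W/G\to W'/G$ has kernel $G$ as well. The condition
$\theta_{j,s(j)}=1$ is vacuous and the other conditions do not involve
$w_j$, so $\Gamma$ is the full preimage of $\Gamma'$.
\end{proof}

\begin{lem}[Splittings]\label{lem:split}
If the $G_i$ are non-trivial, then $\OWh(G)\cong\Gamma\rtimes I$ and
$\Wh(G)\cong\FR(G)\rtimes I$. Moreover, $\FR(G)$ is isomorphic to a
group $\Gamma^+$ of the above kind for the $n+1$ factors
$G_0=1,G_1,\ldots,G_n$.
\end{lem}

\begin{proof}
The map $w\mapsto\phi_w$ takes $W$ onto $\Wh(G)$ and $G$ onto $\Inn(G)$.
The centralizer in $G$ of a non-trivial free factor is the center of
that factor, so the kernel of this map is the center $Z$ of $K$. Since
$K/Z=I$, we get $\OWh(G)=(W/G)/Z=\Gamma\rtimes I$.

Now adjoin $G_0=1$, and take $s(0)=1$ and $s(i)=0$ for $i\geq1$.
Normalizing tuples by $w_0=1$ identifies the new group $W^+/G$ with $W$,
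and $\theta_{i0}(w)$ becomes $p_i(w_i)$. Hence $W=\Gamma^+\rtimes K$ and
$\Wh(G)=\Gamma^+\rtimes I$. On $\prod_iG_i$ the automorphism $\phi_w$
induces conjugation by $(p_i(w_i))_i$. So $\Gamma^+$ acts trivially
there and $I$ acts faithfully, which shows that $\Gamma^+=\FR(G)$.
\end{proof}

\section{Trees and Cuts}\label{sec:trees}

Let $V$ be the disjoint union of the $G$-sets $G/G_i$, and let
$v_i\in G/G_i$ be the trivial coset. The action of $G$ on $V$ extends to
$W$ by $w(gv_i)=\phi_w(g)w_iv_i$. In this section we let $W/G$ act on
the trees that can be built on $V$. Our reference for Bass--Serre theory
is \cite[Chapter~I]{Se80}.

\subsection{Shapes and stabilizers}

\begin{defn}[$V$-trees and shapes]
A \emph{$V$-tree} is a $G$-tree whose vertex set contains the $G$-set
$V$, whose unoriented edges form finitely many free orbits, and whose
vertices outside $V$ have valence at least three. We identify two
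$V$-trees if they are related by an equivariant isomorphism fixing $V$.

A \emph{shape} is a finite tree with $n$ distinct vertices labelled
$1,\ldots,n$, in which all unlabelled vertices have valence at least
three. We write $\val_t(i)$ for the valence of the vertex $i$ in the
shape $t$.
\end{defn}

The leaves of a shape are labelled, so a shape has no non-trivial
automorphism preserving the labels. In a finite tree the numbers
$\val(a)-2$ sum to $-2$. Hence a shape has at most $n-2$ unlabelled
vertices, there are finitely many shapes, and each satisfies
\begin{equation}\label{eq:degree}
\sum_{i=1}^n(\val_t(i)-1)\leq n-2 .
\end{equation}

Given a shape $t$, place $G_i$ at the vertex $i$ and trivial groups
everywhere else. The Bass--Serre tree $T_t$ of this tree of groups is a
$V$-tree. It has a fundamental domain $D\cong t$ whose labelled vertices
are $v_1,\ldots,v_n$.

For $w\in W$ and a $V$-tree $T$, let $wT$ be the $V$-tree that admits a
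$\phi_w$-equivariant isomorphism $T\to wT$ agreeing with $w$ on $V$.
This defines an action of $W/G$ on the set of $V$-trees.

\begin{lem}[Quotients]\label{lem:quotient}
If $T$ is a $V$-tree, then $t=G\backslash T$, with the orbit of $v_i$
labelled $i$, is a shape, and the vertices outside $V$ have trivial
stabilizers. A tuple $w\in G^n$ lies in $W$ and satisfies $wT_t=T$ if
and only if $w_1v_1,\ldots,w_nv_n$ are the labelled vertices of a lift
of $t$ to $T$.
\end{lem}

\begin{proof}
Since $G$ is generated by vertex stabilizers, $t$ is a tree, and $G$ is
the free product of the vertex stabilizers of any lift of $t$. Write the
labelled vertices of the lift as $w_iv_i$. Their stabilizers
$w_iG_iw_i^{-1}$ normally generate $G$, so the remaining stabilizers are
trivial. Therefore $t$ is a shape and $\phi_w$ is an automorphism. The
isomorphism from $D$ to the lift matches vertex groups via $\phi_w$, so
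it extends to a $\phi_w$-equivariant isomorphism $T_t\to T$, which
agrees with $w$ on $V$. Conversely, any such isomorphism carries $D$ to
a lift with labelled vertices $w_iv_i$.
\end{proof}

\begin{lem}[Orbits and stabilizers]\label{lem:stab}
The $V$-trees of shape $t$ form a single $\Gamma$-orbit, and the
stabilizer of $T_t$ in $\Gamma$ is isomorphic to
$\prod_iG_i^{\val_t(i)-1}$. The kernel of
$\theta=(\theta_{ij})_{i\neq j}$ in $W/G$ acts freely on $V$-trees.
\end{lem}

\begin{proof}
The action preserves shapes. By Lemma~\ref{lem:quotient}, $W/G$ is
transitive on the trees of shape $t$, and $K$ fixes $T_t$. Since
$W/G=\Gamma K$, the group $\Gamma$ is transitive too.

By the same lemma, a tuple $w$ fixes $T_t$ exactly when the $w_iv_i$ are
the labelled vertices of a lift of $t$. That lift is their convex hull,
so it is determined by $w$. Write its vertices and edges as $w_aa$,
where $a$ runs over the vertices and edges of $D$ and $w_{v_i}=w_i$. The
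other elements $w_a\in G$ are unique, because the corresponding
stabilizers are trivial. An arbitrary family $(w_a)$ describes a lift
exactly when
\[
c_{a,e}=w_e^{-1}w_a
\]
fixes $a$ for every vertex $a$ of $D$ and every edge $e$ of $D$ at $a$.
As $D$ is a tree, the elements $c_{a,e}$ can be prescribed freely in
these stabilizers, and they determine $(w_a)$ up to left multiplication
by $G$. So they give a bijection from the stabilizer of $T_t$ in $W/G$
to $\prod_iG_i^{\val_t(i)}$.

Expand $w_j^{-1}w_i$ as a telescoping product of elements
$c_{a,e}^{\pm1}$ along the path from $v_j$ to $v_i$. The map $p_i$ kills
every factor except the last. Thus $\theta_{ij}(w)=c_{v_i,e}$, where $e$
is the edge at $v_i$ pointing toward $v_j$. Every edge at $v_i$ points
toward some $v_j$, so our bijection is a group isomorphism whose
coordinates are the $\theta_{ij}$. In particular the normal subgroup
$\ker\theta$ meets every stabilizer trivially. Passing to $\Gamma$
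removes one coordinate for each $i$.
\end{proof}

\subsection{Systems of cuts}

Let $T_0$ be the tree $T_t$ for the path $t$ with consecutive vertices
$1,\ldots,n$. Its vertex set is exactly $V$.

\begin{defn}[Cuts and systems]
For $A\subset V$, let $\delta A$ be the set of edges of $T_0$ with
exactly one end in $A$. We call $A$ a \emph{cut} if $\delta A$ is finite
and non-empty. Its \emph{sides} are $A$ and $A^c=V\setminus A$. Two cuts
are \emph{nested} if a side of one is disjoint from a side of the other.
A \emph{system} is a set of pairwise nested cuts that is closed under
complements, consists of finitely many free $G$-orbits, and separates
any two points of $V$.
\end{defn}

The \emph{half-space} of an oriented edge in a $V$-tree is the set of
points of $V$ on the side to which the edge points. The same definition
applies to any tree with a map from $V$ to its vertices. We recover a
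tree from its half-spaces by the standard construction of
\cite[Theorem~2.1]{Du79}; see also \cite[\S II.1]{DiDu89}.

\begin{thm}[Dunwoody]\label{thm:dunwoody}
Let $\sigma$ be a pairwise nested family of non-empty proper subsets of
a set $V$, closed under complements, such that any two points are
separated by only finitely many members. Then there is a tree, with a
map from $V$ to its vertices, whose oriented edges correspond
bijectively to $\sigma$ by taking half-spaces. It is unique up to a
unique isomorphism compatible with the map from $V$.
\end{thm}

\begin{lem}[Trees are systems]\label{lem:dictionary}
Taking half-spaces is a bijection from $V$-trees to systems. Let $T$ be
a $V$-tree of shape $t$, and let $E$ be a set of edges of $t$. The
half-spaces of the edges over $E$ form a system if and only if $E$
separates every two labelled vertices of $t$.
\end{lem}

\begin{proof}
The projection $T\to t$ is locally injective outside $V$, so a geodesic
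with no interior vertex in $V$ projects to a geodesic. Such geodesics
have bounded length, and therefore all half-spaces are non-empty. Since
vertices outside $V$ have valence at least three, distinct oriented
edges then have distinct half-spaces. An edge of $T$ separates $gu$ from
$gv$ for only finitely many $g$, for any fixed $u,v\in V$. Applying this
to representatives $\{u,v\}$ of the edge orbits of $T_0$ shows that
half-spaces are cuts. The other conditions for a system are clear.

Conversely, let $\sigma$ be a system. A cut $gA$ can separate $u$ from
$v$ only if $g\,\delta A$ meets the path $[u,v]$ in $T_0$, which happens
for finitely many $g$. So Theorem~\ref{thm:dunwoody} provides a tree,
and $G$ acts on it by uniqueness. The set $V$ embeds because $\sigma$
separates points. The action on oriented edges is free. An element
inverting an edge would have order two and fix no vertex of $T_0$, which
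is impossible. Finally, a vertex outside $V$ of valence one or two would
give an empty or a repeated half-space.

For the last assertion only separation needs checking. A path in $t$
between labelled vertices lifts to a geodesic between points of $V$. In
the other direction, a geodesic between distinct points of $V$ contains
one with no interior vertex in $V$, and this projects to a path between
distinct labelled vertices.
\end{proof}

Let $X$ be the geometric realization of the poset of systems, ordered by
inclusion. The half-spaces of $wT$ are the images under $w$ of those of
$T$, so $W/G$ acts on $X$.

\subsection{Surgery}

\begin{thm}[Contractibility]\label{thm:contractible}
The complex $X$ is contractible.
\end{thm}

\begin{proof}
For a cut $A$, let $[A]$ be the set of $G$-translates of $A$ and $A^c$.
For a finite union $R$ of such classes, let $X(R)$ be the subcomplex
spanned by the systems contained in $R$, and put
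\[
\|R\|=\sum_{[A]\subset R}(|\delta A|-1).
\]
The complex $X$ is non-empty, and each finite subcomplex lies in some
$X(R)$. So it suffices to show that the inclusion $X(R)\to X$ is
null-homotopic, which we do by induction on $\|R\|$. If $\|R\|=0$, then
$R$ consists of half-spaces of $T_0$. All of these are needed to
separate adjacent vertices, so $X(R)$ has at most one point.

Suppose that $\|R\|>0$. Then some member of $R$ does not span a subtree
of $T_0$. Hence there is a vertex $z$ that \emph{splits} a member $A$ of
$R$, meaning that $z\notin A$ and $A$ meets at least two components of
$T_0-z$. Let $A_1,\ldots,A_m$ be the non-empty intersections of $A$ with
these components. Then $\delta A$ is the disjoint union of the
$\delta A_k$, so $2\leq m<\infty$ and each $A_k$ is a cut.

If $B\in R$ is contained in $A$ and is split by $z$, then the convex
hull of $\delta B$ contains one of the $m$ edges leading from $z$ toward
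$A$. There are only finitely many such $B$, since the hulls are finite,
$G$ acts freely on edges, and $R$ has finitely many orbits. We may
therefore choose $A$ minimal among the members of $R$ split by $z$. This
gives:
\begin{equation}\label{eq:minimal}
\text{every $B\in R$ with $B\subsetneq A$ lies in a single $A_k$.}
\end{equation}
Put $A_0=A^c$, so that $A_0,\ldots,A_m$ partition $V$, and put
$S=[A_1]\cup\cdots\cup[A_m]$.

\smallskip
\emph{Claim. If $\sigma\subset R$ is a system containing $A$, then
$\sigma\cup S$ and $(\sigma\cup S)\setminus[A]$ are systems.}
\smallskip

Each $B\in\sigma$ has a side that is disjoint from $A$ or properly
contained in $A$. By \eqref{eq:minimal} this side lies in a single block
of the partition, so $B$ is nested with every $A_k$. By invariance, $B$
is nested with all of $S$.

Next we show that for each $g\neq1$ there are $k,l\in\{0,\ldots,m\}$
with
\begin{equation}\label{eq:cover}
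V=A_k\cup gA_l .
\end{equation}
The cuts $A$ and $gA$ are distinct and nested. If they are disjoint,
take $k=l=0$. If one contains the other, use \eqref{eq:minimal} and take
one index to be $0$. In the remaining case $gA^c\subsetneq A$ and
$A^c\subsetneq gA$, so \eqref{eq:minimal} gives $k,l\geq1$ with
\[
gz\in gA^c\subset A_k\qquad\text{and}\qquad z\in A^c\subset gA_l .
\]
Thus $A_k=A\cap C$ and $gA_l=gA\cap C'$, where $C$ is the component of
$T_0-z$ containing $gz$, and $C'$ is the component of $T_0-gz$
containing $z$. Since $C\cup C'=T_0$, the sets $A_k$ and $gA_l$ cover
$A\cap gA$. They also cover $gA^c$ and $A^c$, which proves
\eqref{eq:cover}.

Every block of the partition has a side inside $A_k^c$, and every block
of its translate by $g$ has a side inside $gA_l^c$. These two sets are
disjoint by \eqref{eq:cover}, so the members of $S$ are pairwise nested.
If $g$ preserved a block, that block would meet, and hence equal, $A_k$
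or $gA_l$. Then two blocks of a single partition would cover $V$,
although each partition has at least three. So $G$ acts freely on $S$.
Finally, two points separated by $gA$ are separated by some $gA_k$ with
$k\geq1$, and $S$ is disjoint from $[A]$ because
$|\delta A_k|<|\delta A|$. This proves the claim.

For a system $\sigma\subset R$, let $f(\sigma)=\sigma\cup S$ if
$A\in\sigma$ and $f(\sigma)=\sigma$ otherwise. Let
$f'(\sigma)=f(\sigma)\setminus[A]$. Both maps preserve order, and
$\sigma\subset f(\sigma)\supset f'(\sigma)$. Comparable order-preserving
maps are homotopic, so the inclusion $X(R)\to X$ is homotopic to $f'$.
But $f'$ factors through $X(R')$, where $R'=(R\cup S)\setminus[A]$ has
$\|R'\|\leq\|R\|-(m-1)$. The induction is complete.
\end{proof}

\section{Euler Characteristics and Polynomials}\label{sec:euler}

Recall that a group has \emph{finite homological type} if its virtual
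cohomological dimension is finite and its homology groups are finitely
generated for all coefficient modules that are finitely generated over
$\Z$. This is the class on which $\chi$ is defined. It is closed under
retracts, since the homology of a retract is a direct summand. In
particular, if $\chi(G)$ is defined then so is each $\chi(G_i)$. We use
the following parts of \cite[IX.7.3]{Br94}.

\begin{thm}[Brown]\label{thm:brown}
Let $H$ be a virtually torsion-free group.
\begin{enumerate}
\item If $N$ is normal in $H$, and $N$ and $H/N$ have finite homological
type, then so does $H$, and $\chi(H)=\chi(N)\chi(H/N)$.
\item If $H$ acts on a contractible complex with finitely many orbits of
cells, and the cell stabilizers $H_c$ have finite homological type, then
so does $H$, and $\chi(H)=\sum_c(-1)^{\dim c}\chi(H_c)$, where $c$ runs
over orbit representatives.
\end{enumerate}
\end{thm}

Assume from now on that the $G_i$ have finite homological type. The
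kernel of $G\to\prod_iG_i$ is free, so $G$ is virtually torsion-free.
Part (2), applied to $T_0$, shows that $G$ has finite homological type
and that $\chi(G)=\sum_i\chi(G_i)-(n-1)$.

\begin{lem}[Polynomiality]\label{lem:poly}
The group $\Gamma$ has finite homological type, and it has a
torsion-free subgroup of finite index that is normal in $W/G$. There is
a polynomial $P_n$ of degree at most $n-2$, depending only on $n$, such
that
\[
\chi(\Gamma)=P_n(\chi(G_1),\ldots,\chi(G_n))
\]
for every choice of the groups $G_i$ and of $s$. Moreover $P_2=1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dictionary}, a $k$-simplex of $X$ amounts to a
$V$-tree $T$, of shape $t$ say, together with a chain
$E_0\subsetneq\cdots\subsetneq E_k$ of sets of edges of $t$. Here $E_k$
is the set of all edges and $E_0$ separates the labelled vertices. Since
shapes have no automorphisms, the action preserves the pair
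$(t,E_\bullet)$, and the simplex has the same stabilizer as $T$. By
Lemma~\ref{lem:stab}, the $\Gamma$-orbits of simplices correspond to
these finitely many pairs, and the stabilizers are the groups
$\prod_iG_i^{\val_t(i)-1}$.

The group $\ker\theta$ acts freely on the finite-dimensional
contractible complex $X$, so it is torsion-free. Choose torsion-free
normal subgroups $N_i\leq G_i$ of finite index. The elements
$w\in\Gamma$ with $\theta_{ij}(w)\in N_i$ for all $i\neq j$ form a
torsion-free subgroup of finite index, and it is normal in $W/G$.

Theorem~\ref{thm:brown} now applies, and it gives the stated formula
with
\[
P_n(x_1,\ldots,x_n)=\sum_{(t,\,E_0\subsetneq\cdots\subsetneq E_k)}
(-1)^k\prod_{i=1}^n x_i^{\val_t(i)-1}.
\]
The degree is at most $n-2$ by \eqref{eq:degree}. For $n=2$ the only
shape is an edge, and the sum has the single term $1$.
\end{proof}

\section{Proofs and Examples}\label{sec:main}

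We now identify $P_n$ without looking at its terms.

\begin{thm}[The formula for $\Gamma$]\label{thm:gamma}
For any $n\geq2$ groups of finite homological type, trivial or not, and
for any $s$, we have $\chi(\Gamma)=\chi(G)^{n-2}$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=2$ being the equality $P_2=1$. Let
$n\geq3$ and put
\[
Q=P_n(x_1,\ldots,x_n)-\bigl(x_1+\cdots+x_n-(n-1)\bigr)^{n-2}.
\]
Fix $j$. Take $G_j$ trivial, take the other $G_i$ to be free groups of
arbitrary finite ranks, and choose $s$ to miss the value $j$.
Lemma~\ref{lem:forget} and the inductive hypothesis give
\[
\chi(\Gamma)=\chi(G)\,\chi(\Gamma')=\chi(G)\,\chi(G)^{n-3}=\chi(G)^{n-2}.
\]
So $Q$ vanishes whenever $x_j=1$ and the other $x_i$ are integers at
most $1$. It therefore vanishes on the whole hyperplane $x_j=1$. As $j$
was arbitrary, $Q$ is divisible by $(x_1-1)\cdots(x_n-1)$. Since
$\deg Q\leq n-2$, we conclude that $Q=0$, and Lemma~\ref{lem:poly} gives
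the result for all factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Lemma~\ref{lem:split} provides the splittings and identifies $\FR(G)$
with $\Gamma^+$. Lemma~\ref{lem:poly} and Theorem~\ref{thm:gamma},
applied with $n$ and with $n+1$ factors, show that these groups have
finite homological type, with $\chi(\Gamma)=\chi(G)^{n-2}$ and
$\chi(\FR(G))=\chi(G)^{n-1}$.

If $\OWh(G)$ or $\Wh(G)$ has finite homological type, then so does its
retract $I$. Conversely, suppose that $I$ has finite homological type,
and let $J\leq I$ be torsion-free of finite index. By
Lemma~\ref{lem:poly} there is a torsion-free, finite-index subgroup
$\Gamma_0\leq\Gamma$ normalized by $I$. Then $\Gamma_0\rtimes J$ is
torsion-free and has finite index in $\OWh(G)$. So
Theorem~\ref{thm:brown}(1) shows that $\OWh(G)$ has finite homological
type and that $\chi(\OWh(G))=\chi(\Gamma)\chi(I)$. The same argument
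applies to $\Wh(G)=\Gamma^+\rtimes I$.
\end{proof}

\begin{exmp}[Three factors]
There are four shapes for $n=3$. The path with middle vertex $i$
contributes $x_i$ to $P_3$. The tripod carries one chain with $k=0$ and
three with $k=1$, so it contributes $-2$. Hence $P_3=x_1+x_2+x_3-2$, in
agreement with Theorem~\ref{thm:gamma}.
\end{exmp}

\begin{exmp}[Finite factors]
Let the $G_i$ be finite and non-trivial, and let $\Omega$ be the group
of permutations of $[n]$ that preserve the isomorphism types of the
factors. The index of $\Wh(G)$ in $\Aut(G)$, and of $\OWh(G)$ in
$\Out(G)$, is $|\Omega|\prod_i|\Out(G_i)|$ \cite[p.~48]{McMi96}. Since
$\chi(I)=1/|I|$, Theorem~\ref{mainthm} gives
\[
\chi(\Aut(G))=\frac{\chi(G)^{n-1}}{|\Omega|\prod_i|\Aut(G_i)|}
\qquad\text{and}\qquad
\chi(\Out(G))=\frac{\chi(G)^{n-2}}{|\Omega|\prod_i|\Aut(G_i)|}\ .
\]
\end{exmp}

\begin{rem}
The applications in \cite{JMM07} to pure symmetric and palindromic
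automorphisms of free groups involve only cyclic factors. There $I$ is
trivial, so Theorem~\ref{mainthm} supplies exactly the formula they use.
\end{rem}

\end{document}
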